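\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\Hk}{\mathcal{H}_k}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}

\title{Nonlocality and Self-Testing of Many-Body Ground States\\ from Two-Body Correlators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two-body correlators reveal the nonlocality of some many-body states, and they have recently been shown to self-test the Dicke states. Here both facts are extended to large classes of spin models with a conserved magnetization. First, a pure or mixed state of spins with sharp total magnetization violates a two-body Bell inequality if, and only if, no separable state has the same two-body marginals. This covers every entangled nondegenerate ground state, and every entangled canonical Gibbs state, of a two-body Hamiltonian that conserves the magnetization. Second, one- and two-body correlators of two binary measurements per party self-test every nondegenerate ground state of a spin-1/2 Heisenberg model, the ground states of XX chains with arbitrary couplings, fields and filling, and the ground state of the XY model in any dimension. The last two results persist under all sufficiently small XXZ-type perturbations. Neither the order of the correlators nor the number of settings can be lowered.
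\end{abstract}

\section{Introduction}

Correlations between distant measurements are called nonlocal when no local hidden-variable (LHV) model reproduces them \cite{Bell}. They prove that a system is entangled without any assumption about the measuring devices. Some of them even identify the state and the measurements up to local isometries, which is known as \emph{self-testing} \cite{MY,SB}. In a many-body system one would like to reach both conclusions from correlators of low order. The main known results in this direction are the following.
\begin{itemize}
\item Tura \textit{et al.} constructed Bell inequalities from one- and two-body correlators that are violated by the Dicke states, the ground states of the Lipkin--Meshkov--Glick (LMG) model \cite{Science,Primer,Annals}. Further inequalities were later found for other families, such as many-body singlets \cite{FR}.
\item Fr\'erot and Ac\'in showed that the maximal violation of a two-body chained inequality certifies that the total spin is zero \cite{FA}. All of the exponentially many singlets attain this violation.
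\item Li \textit{et al.} studied self-testing from marginals for three and four qubits \cite{Li}. Han, Bu and Wang have now proved that every entangled Dicke state is self-tested by two-body correlators with two binary settings per party \cite{Han}. They ask which other states that are determined by their marginals have this property.
\item A sharp conserved charge generically keeps thermal states entangled at arbitrarily high temperatures \cite{Negari}.
\end{itemize}

Dicke states are rather special. They are permutationally symmetric, and they minimize each term of their parent Hamiltonian separately. The ground states of the standard lattice magnets have neither property. We show that two-body correlators nevertheless suffice for them. For spins with sharp magnetization we characterize two-body nonlocality completely, and for singlets of qubits we answer the question of Ref.~\cite{Han} completely at the two-body level. We then self-test the ground states of XX chains and of XY models in all dimensions.

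Our self-tests share two ingredients with Ref.~\cite{Han}. The conservation law is used to infer the magnetization of one site from the remaining ones, and a measurement is tilted towards the conserved axis, so that the square of a local operator becomes a measurable quantity. The exchange-symmetry argument of that work does not apply to our states. We replace it by a commutator argument for singlets, and otherwise by a stability property of the Hamiltonian under local rescalings of its couplings.

The paper is organized as follows. Section~\ref{Setting} fixes the scenario. Section~\ref{Nonlocality} gives the criterion for nonlocality, and Section~\ref{Singlets} treats singlets. In Section~\ref{Rigid} we introduce the stability property, called rigidity, and show that it implies robust self-testing. We verify it for concrete models in Section~\ref{Models}. Section~\ref{Conclusions} discusses the limits of these results.

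\section{Bell experiments with two-body correlators}
\label{Setting}

\subsection{Nonlocality and self-testing}

We consider $n\geq2$ parties who share a state $\rho$, with one- and two-body marginals $\rho_i$ and $\rho_{ij}$. The local dimensions are finite but arbitrary, so the measurements may be taken projective. A Bell expression is called \emph{two-body} if each of its terms involves the outcomes of at most two parties.

For self-testing, party $i$ has two observables $A_i,B_i$ with outcomes $\pm1$. The \emph{two-body data} are the numbers $\av{A_i}$, $\av{B_i}$, $\av{A_iA_j}$, $\av{A_iB_j}$ and $\av{B_iB_j}$ with $i\neq j$. In the reference experiment an $n$-qubit state $\psi$ is measured with
\begin{equation}\label{ref}
A_i^{\rm ref}=Z_i,\qquad B_i^{\rm ref}=\cos\theta_i\,Z_i+\sin\theta_i\,X_i,\qquad 0<\theta_i<\pi,
\end{equation}
where $X,Y,Z$ are the Pauli matrices.

\begin{defn}
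The state $\psi$ is \emph{self-tested} with angles $\theta$ if, for every experiment with the reference two-body data, there are local isometries $V_i$ into $\mathbb{C}^2\otimes\mathcal{K}_i$ such that
\[
V\rho V^\dagger=\proj{\psi}\otimes\rho_{\rm aux},\qquad V=V_1\otimes\dots\otimes V_n,
\]
and such that $V_iA_i=(A_i^{\rm ref}\otimes\one)V_i$ and $V_iB_i=(B_i^{\rm ref}\otimes\one)V_i$ on the support of $\rho_i$. The self-test is \emph{robust} if data within $\varepsilon$ of the reference ones guarantee that the infidelity of the extracted qubits, and the mean-square errors in the last two relations, are $O(\sqrt\varepsilon)$.
\end{defn}

One-body data can always be reproduced by a product state, and a single setting per party by a separable one. These resources are therefore minimal for an entangled $\psi$. Throughout, constants may depend on $n$ and on the reference experiment, but never on the unknown devices.

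\subsection{Reduction to qubits}

By Jordan's lemma, two binary observables decompose jointly into blocks of dimension at most two (see, e.g., \cite{SB}). We embed each one-dimensional block into a qubit. This gives isometries $V_i$ under which
\begin{equation}\label{Jordan}
A_i\to Z_i,\qquad B_i\to\cos\alpha_i\,Z_i+\sin\alpha_i\,X_i,\qquad \alpha_i\in[0,\pi],
\end{equation}
where the angle $\alpha_i$ depends on a block label stored in $\mathcal{K}_i$. We always use these isometries. Every correlator is then an average over $\alpha=(\alpha_1,\dots,\alpha_n)$ of an expectation value in some $n$-qubit state $\rho_\alpha$. To prove self-testing it is enough to show that $\alpha=\theta$ and $\rho_\alpha=\proj{\psi}$ in every block of positive weight.

Let us introduce
\begin{equation}
O_i=\frac{B_i-\cos\theta_i\,A_i}{\sin\theta_i}=u_iZ_i+\lambda_iX_i,\qquad
u_i=\frac{\cos\alpha_i-\cos\theta_i}{\sin\theta_i},\qquad
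\lambda_i=\frac{\sin\alpha_i}{\sin\theta_i}\geq0 .
\end{equation}
The condition $u_i=0$ is equivalent to $\alpha_i=\theta_i$, and then $\lambda_i=1$. A direct calculation gives
\begin{equation}\label{circle}
O_i^2=u_i^2+\lambda_i^2=1-2u_i\cot\theta_i .
\end{equation}

\subsection{Sectors of fixed magnetization}

Put $N_i=(\one-Z_i)/2$ and $h_{ij}=(X_iX_j+Y_iY_j)/2$. Let $\Hk$ be the subspace on which $\sum_iN_i=k$, let $\Pi$ be its projector, and let $m=n-2k$. We define
\begin{equation}
Q=\sum_iA_i-m,\qquad \tilde A_i=m-\sum_{l\neq i}A_l=A_i-Q .
\end{equation}
The expression $\av{Q^2}$ is two-body, and it vanishes exactly when every $\rho_\alpha$ is supported on $\Hk$. The operator $\tilde A_i$ equals $Z_i$ on $\Hk$, although it does not act on site $i$. A single spin flip leaves the sector, so
\begin{equation}\label{compress}
\Pi O_i\Pi=u_iZ_i\Pi,\qquad \Pi O_i\tilde A_i\Pi=u_i\Pi,\qquad
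\Pi O_iO_j\Pi=(u_iu_jZ_iZ_j+\lambda_i\lambda_jh_{ij})\Pi
\end{equation}
for $i\neq j$. The expectation values of $O_i$, $O_i\tilde A_i$ and $O_iO_j$ are all fixed by the two-body data.

\section{Nonlocality of states with a sharp charge}
\label{Nonlocality}

\subsection{A necessary and sufficient criterion}

In this section the sites are arbitrary finite-dimensional systems, each with a Hermitian operator $q_i$. We say that $\rho$ has \emph{sharp charge} $m$ if $(\sum_iq_i-m)\rho=0$. The $z$ component of a spin and the occupation number of a bosonic mode are examples of nondegenerate $q_i$.

\begin{thm}\label{Gisin}
Let $\rho$ have sharp charge, and let all $q_i$ be nondegenerate. The following are equivalent:
\begin{itemize}
\item[(i)] $[q_i\otimes\one,\rho_{ij}]\neq0$ for some $i\neq j$;
\item[(ii)] $\rho$ violates a two-body Bell inequality with at most two settings per party;
\item[(iii)] no fully separable state has the same two-body marginals as $\rho$.
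\end{itemize}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) also hold for degenerate charges.
\end{thm}

\begin{proof}
Assume (i). Rescale the charges so that distinct eigenvalues of $q_i$ differ by at least one. Each party $l$ has a setting whose outcome $a_l$ lies in the spectrum of $q_l$. Party $i$ has a second setting with outcome $b$ in the spectrum of $q_i$, and party $j$ has a second setting with outcome $r=\pm1$. Put $Q=\sum_la_l-m$ and $\tilde a_i=m-\sum_{l\neq i}a_l$, and let $\delta$ be the smallest nonzero value of $|Q|$. Every deterministic assignment satisfies
\[
(b-a_i)r\leq(b-a_i)^2=b^2+a_i^2-2b\tilde a_i-2bQ .
\]
Since $|Q|\leq Q^2/\delta$, every LHV model obeys the two-body inequality
\begin{equation}\label{BellGen}
\av{b^2}+\av{a_i^2}-2\av{b\,\tilde a_i}+\frac{2\|q_i\|}{\delta}\av{Q^2}-\av{b\,r}+\av{a_i\,r}\geq0 .
\end{equation}

Now let the first setting of party $l$ measure $q_l$. Let the two additional settings measure $q_i(t)=e^{{\rm i}tG}q_ie^{-{\rm i}tG}$ and $R$, where $G$ is Hermitian and $R$ is a Hermitian unitary. Since the charge is sharp, $\av{Q^2}=0$ and $2\av{b\,\tilde a_i}=\av{q_i(t)q_i+q_iq_i(t)}$. The left-hand side of (\ref{BellGen}) therefore equals
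\[
\av{(q_i(t)-q_i)^2}-\av{(q_i(t)-q_i)\otimes R}
=-t\,\Tr\big({\rm i}[q_i\otimes\one,\rho_{ij}]\,G\otimes R\big)+O(t^2).
\]
The products $G\otimes R$ span all operators on the two sites, so by (i) the trace is nonzero for some choice of them. A small $t$ of the right sign then violates (\ref{BellGen}), which proves (ii).

Separable states admit LHV models, so (ii) implies (iii). Finally, if (i) fails, every $\rho_{ij}$ is diagonal in the product eigenbasis of the charges. Dephasing $\rho$ in this basis gives a separable state with the same two-body marginals, so (iii) fails.
\end{proof}

\subsection{Ground states and Gibbs states}

\begin{cor}
Let $H$ be a sum of one- and two-body terms that commutes with $\sum_iq_i$, with all $q_i$ nondegenerate, and restrict $H$ to one charge sector.
\begin{itemize}
\item[(a)] If its ground state is nondegenerate and entangled, this state violates a two-body Bell inequality.
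\item[(b)] If the restriction is not diagonal in the product eigenbasis of the charges, its Gibbs state violates a two-body Bell inequality at every temperature $0<T<\infty$.
\end{itemize}
\end{cor}

\begin{proof}
Suppose that there is no violation. By Theorem~\ref{Gisin}, dephasing preserves the two-body marginals, and hence the energy. It also preserves the sector and does not decrease the entropy. The state in (a) is the unique minimizer of the energy in the sector, and the state in (b) is the unique minimizer of the free energy. Each is therefore unchanged by dephasing. In (a) the state is then a product state. In (b), taking the logarithm shows that the restriction of $H$ is diagonal.
\end{proof}

Thus, for these Hamiltonians, the high-temperature entanglement of Ref.~\cite{Negari} is always accompanied by Bell nonlocality.

\subsection{Spin-1/2 systems: example}

For binary outcomes $Q$ is even, so $|Q|\leq Q^2/2$. Combining this with the bound $(B_i-A_i)B_j\leq1-A_iB_i$, which underlies Bell's original inequality \cite{Bell}, we obtain
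\begin{equation}
\av{B_i\tilde A_i}+\av{B_iB_j}-\av{A_iB_j}-\tfrac12\av{Q^2}\leq1 .
\end{equation}
Take any state on $\Hk$, and measure $A_l=Z_l$, $B_i=\cos\theta\,Z_i+\sin\theta\,X_i$, and the best equatorial observable $B_j$. The left-hand side is $\cos\theta+c_{ij}\sin\theta$, where $c_{ij}=2|\bra{01}\rho_{ij}\ket{10}|$. Its maximum $\sqrt{1+c_{ij}^2}$ depends only on the coherence of one pair of spins.

\section{Self-testing of singlets}
\label{Singlets}

A state is \emph{determined by its two-body marginals} if no other state, pure or mixed, has the same ones. For singlets, i.e., states of total spin zero, this is the only condition needed for self-testing.

Call $\theta$ \emph{generic} if no sum $\sum_{i\in F}\pm t_i$ vanishes, where $F$ is a nonempty set of sites and $t_i\in\{\tan(\theta_i/2),\cot(\theta_i/2)\}$. Almost every $\theta$ is generic, and generic angles are pairwise distinct.

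\begin{thm}\label{SingletThm}
Let $\theta$ be generic. An $n$-qubit singlet $\psi$ is self-tested with angles $\theta$ if, and only if, it is determined by its two-body marginals.
\end{thm}

\begin{proof}
Set $k=n/2$ and consider the two-body Bell operator
\[
\mathcal{I}=\sum_i\big(\one-2\cot\theta_i\,O_i\tilde A_i\big)+\sum_{i\neq j}O_iO_j .
\]
By (\ref{circle}) and (\ref{compress}), $\Pi\mathcal{I}\Pi=\Pi(\sum_iO_i)^2\Pi$. The reference data give $\av{Q^2}=\av{\mathcal{I}}=0$. In any experiment with these data, every vector $\phi\neq0$ in the support of a state $\rho_\alpha$ therefore lies in $\Hk$ and is annihilated by $\sum_iO_i$. Separating the components of different magnetization, we find that $\phi$ is annihilated by each of
\[
D=\sum_iu_iZ_i,\qquad S^\pm=\sum_i\lambda_i\sigma_i^\pm,\qquad\text{where }\sigma^\pm=(X\pm{\rm i}Y)/2 .
\]
It is then annihilated by all their nested commutators, and in particular by $[S^+,S^-]=\sum_i\lambda_i^2Z_i$. Using $[Z,\sigma^\pm]=\pm2\sigma^\pm$ repeatedly, we get
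\begin{equation}\label{poly}
\sum_if(u_i,\lambda_i^2)\,\lambda_i\,\sigma_i^\pm\,\phi=0\qquad\text{for every polynomial }f .
\end{equation}

Suppose that $u_i\neq0$ and $\lambda_i\neq0$ at some site. By (\ref{circle}), the point $(u_i,\lambda_i^2)$ determines $\theta_i$, so it differs from the corresponding point of every other site. Choose $f$ equal to one at this point and to zero at the others. Then (\ref{poly}) gives $\sigma_i^+\phi=\sigma_i^-\phi=0$, which is impossible.

Hence $\alpha_i\in\{0,\pi\}$ on the set $F=\{i:u_i\neq0\}$, and there $|u_i|$ equals $\tan(\theta_i/2)$ or $\cot(\theta_i/2)$. If $F$ were nonempty, genericity would make $D$ invertible, contradicting $D\phi=0$. Therefore $\alpha=\theta$, and $S^\pm\phi=0$ says that $\phi$ is a singlet.

The state of the extracted qubits is thus rotationally invariant. Its two-body marginals are fixed by the measured values $\av{Z_iZ_j}=\av{A_iA_j}$, so they equal those of $\psi$. If $\psi$ is determined by them, the extracted state is $\psi$.

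Conversely, let $\psi$ be self-tested, and let $\rho$ be an $n$-qubit state with the same two-body marginals. The measurements (\ref{ref}) on $\rho$ give the reference data. Each $\rho_i$ has full rank, and an isometry on a qubit that intertwines both $Z$ and $X$ only attaches a fixed ancilla. Hence $\rho=\proj{\psi}$.
\end{proof}

\begin{cor}
For arbitrary real couplings $J_{ij}$, a nondegenerate ground state of the Heisenberg Hamiltonian $\sum_{i<j}J_{ij}(X_iX_j+Y_iY_j+Z_iZ_j)$ is self-tested with any generic angles.
\end{cor}

Indeed, such a state is rotationally invariant, and any state with the same marginals has the same energy. Frustrated lattices are allowed. Nondegeneracy is guaranteed for antiferromagnets on connected bipartite graphs with equal sublattices \cite{LM}.

\section{Self-testing of rigid states}
\label{Rigid}

\subsection{Rigidity}

Without rotational invariance the preceding argument is unavailable. Equation (\ref{compress}) shows what untrusted devices can then do. They can rescale the hopping between $i$ and $j$ by $\lambda_i\lambda_j$, and they can add an Ising term $u_iu_jZ_iZ_j$. The following property controls the first possibility, and the choice of angles will control the second. We write $\osc\lambda=\max_i\lambda_i-\min_i\lambda_i$.

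\begin{defn}
A state $\psi\in\Hk$ is \emph{rigid} if there are real couplings $J_{ij}$, operators $W_i=a_iN_i+b_i(\one-N_i)$ with $a_i,b_i>0$, and a constant $\kappa>0$, such that the operator
\begin{equation}\label{K}
K(\lambda)=\sum_i\lambda_i^2W_i-\sum_{i<j}J_{ij}\lambda_i\lambda_jh_{ij}
\end{equation}
on $\Hk$ has two properties. The kernel of $K(1,\dots,1)$ is spanned by $\psi$, and
\begin{equation}\label{rigid}
K(\lambda)\geq\kappa(\osc\lambda)^2\qquad\text{for all }\lambda\in[0,\infty)^n .
\end{equation}
\end{defn}

Let $w$ be the smallest of the numbers $a_i,b_i$, and put $\eta=\min\{w,\kappa\}/(3\sum_{i<j}|J_{ij}|)$. We call angles $\theta_i\in(0,\pi/2]$ \emph{admissible} if
\begin{equation}\label{adm}
\tan\theta_i\leq\eta\sin\theta_j\quad\text{or}\quad\tan\theta_j\leq\eta\sin\theta_i\qquad\text{whenever }J_{ij}\neq0 .
\end{equation}
Any sequence that decreases fast enough is admissible. On a bipartite lattice it suffices to take $\pi/2$ on one sublattice and $\arctan\eta$ on the other.

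\begin{thm}\label{RigidThm}
A rigid state is robustly self-tested with any admissible angles.
\end{thm}

The proof uses the following lemma.

\begin{lemma}\label{cert}
Let $\mathcal{I}$ be a two-body Bell operator, and let $G(\alpha)$ be the operator $\Pi\mathcal{I}\Pi$ on $\Hk$ in the block $\alpha$. Suppose that $\psi$ spans the kernel of $G(\theta)$, and that $G(\alpha)\geq c|\alpha-\theta|^2$ on $[0,\pi]^n$ for some $c>0$. Then $\psi$ is robustly self-tested with angles $\theta$.
\end{lemma}

\begin{proof}
Put $\Delta(\alpha)=|\alpha-\theta|^2+\one-\proj{\psi}$. We first show that $G\geq c'\Delta$ on $\Hk$ for some $c'>0$. In a small ball around $\theta$, the operator $G(\alpha)$ has a nondegenerate ground state, whose projector obeys $\|P_\alpha-\proj{\psi}\|\leq C|\alpha-\theta|$. In that ball $G(\alpha)\geq c_1(\one-P_\alpha)$ for some $c_1>0$, while
\[
\one-\proj{\psi}\leq2(\one-P_\alpha)+2C^2|\alpha-\theta|^2 .
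\]
This proves the claim inside the ball. Outside it, $G$ is bounded below by a positive constant and $\Delta$ is bounded.

The operator $T=\mathcal{I}-c'\Delta$ thus satisfies $\Pi T\Pi\geq0$ in every block, and its norm has a bound $C'$ independent of $\alpha$. Moreover, $T-\Pi T\Pi=(\one-\Pi)T+\Pi T(\one-\Pi)$ and $4(\one-\Pi)\leq Q^2$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{robust}
c'\av{\Delta}\leq\av{\mathcal{I}}+C'\sqrt{\av{Q^2}} .
\end{equation}
Both expectation values on the right vanish for the reference data, so $\av{\Delta}=O(\sqrt\varepsilon)$ for data within $\varepsilon$ of them. This bounds the infidelity. It also bounds the mean-square error of the measurements, since the observables in (\ref{Jordan}) and (\ref{ref}) differ in norm by at most $|\alpha_i-\theta_i|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{RigidThm}]
Write $W_i=w_i+w_i'Z_i$ and take
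\begin{equation}\label{BellRigid}
\mathcal{I}=\sum_i\Big[w_i+w_i'A_i-2\cot\theta_i\,O_i\big(w_i\tilde A_i+w_i'\big)\Big]-\sum_{i<j}J_{ij}O_iO_j .
\end{equation}
By (\ref{circle}) and (\ref{compress}), the square bracket compresses to $(u_i^2+\lambda_i^2)W_i$. Hence
\begin{equation}\label{G}
G(\alpha)=K(\lambda)+\sum_iu_i^2W_i-\sum_{i<j}J_{ij}u_iu_jZ_iZ_j .
\end{equation}
In particular, $G(\theta)=K(1,\dots,1)$ has the required kernel.

To bound the last sum, take a coupled pair, labelled so that $\tan\theta_i\leq\eta s$ with $s=\sin\theta_j$. Put $y=\lambda_i-\lambda_j$. Equation (\ref{circle}) reads
\[
-2u_i\cot\theta_i=u_i^2+y^2+2\lambda_jy+(\lambda_j^2-1).
\]
We have $|u_j|\leq2/s$, $\lambda_j\leq1/s$, and $|\lambda_j^2-1|=|u_j|\,|\cos\alpha_j+\cos\theta_j|/s\leq2|u_j|/s$. Multiplying the last display by $|u_j|$ therefore gives
\[
2\cot\theta_i\,|u_iu_j|\leq\frac{2(u_i^2+y^2)+(y^2+u_j^2)+2u_j^2}{s}.
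\]
It follows that $|u_iu_j|\leq\frac32\eta\,[\,|u|^2+(\osc\lambda)^2]$. By the definition of $\eta$, the last sum in (\ref{G}) has norm at most $\frac12[w|u|^2+\kappa(\osc\lambda)^2]$. Together with (\ref{rigid}), this yields
\[
G(\alpha)\geq\tfrac12w|u|^2 .
\]
Since $0<\theta_i<\pi$, the ratio $|u_i|/|\alpha_i-\theta_i|$ is bounded away from zero on $[0,\pi]$. Lemma~\ref{cert} now applies.
\end{proof}

\subsection{Stability under perturbations}

The Hamiltonian need not be fine-tuned, and it may contain weak interactions of any range.

\begin{thm}\label{Open}
Let $\psi$ be rigid and let $\theta$ be admissible. If the real parameters $p=(d_{ij},e_{ij},f_i)$ are small enough, the ground state $\psi_p$ in $\Hk$ of
\[
H_p=K(1,\dots,1)+\sum_{i<j}(d_{ij}h_{ij}+e_{ij}Z_iZ_j)+\sum_if_iZ_i
\]
is robustly self-tested with the same angles.
\end{thm}

\begin{proof}
For small $p$ the ground state is nondegenerate, and both it and its energy $E_p$ depend smoothly on $p$. With $\mathcal{I}$ as in (\ref{BellRigid}), let
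\[
\mathcal{I}_p=\mathcal{I}+\sum_{i<j}(d_{ij}O_iO_j+e_{ij}A_iA_j)+\sum_if_iA_i-E_p+\sum_i\zeta_iO_i\tilde A_i .
\]
Its compression $G_p$ satisfies $G_p(\theta)=H_p-E_p$ for every $\zeta$. The last sum compresses to $\sum_i\zeta_iu_i$, and $\partial u_i/\partial\alpha_i=-1$ at $\theta$. There is thus a unique $\zeta(p)$ for which the gradient of $\bra{\psi_p}G_p(\alpha)\ket{\psi_p}$ vanishes at $\alpha=\theta$. It is smooth in $p$, and $\zeta(0)=0$ because $\theta$ is an interior minimum of $\bra{\psi}G(\alpha)\ket{\psi}$.

With this choice, the lowest eigenvalue $\omega_p(\alpha)$ of $G_p(\alpha)$ is smooth near $(\alpha,p)=(\theta,0)$. Its value and gradient vanish at $\theta$. Since $\omega_0(\alpha)\geq c|\alpha-\theta|^2$, the Hessian of $\omega_0$ at $\theta$ is positive definite. By continuity, the Hessian of $\omega_p$ is uniformly positive definite on a fixed ball around $\theta$ for all small $p$. Outside this ball $\omega_0$ has a positive lower bound, and $\omega_p\to\omega_0$ uniformly. Hence $G_p$ satisfies the hypotheses of Lemma~\ref{cert}.
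\end{proof}

\section{Rigid ground states}
\label{Models}

We now consider the Hamiltonians
\begin{equation}\label{H}
H=-\sum_{i<j}J_{ij}h_{ij}+\sum_iv_iN_i,
\end{equation}
where the couplings $J_{ij}\geq0$ form a connected graph, and $1\leq k\leq n-1$. By the Perron--Frobenius theorem, $H$ has a unique ground state $\psi$ in $\Hk$, and all its amplitudes are positive. In particular, $\bra{\psi}h_{ij}\ket{\psi}>0$ for every pair. We denote by $\gamma>0$ the gap of $H$ in $\Hk$.

Conjugation by local $Z$ operators preserves rigidity. The results below therefore also cover couplings of arbitrary signs on an open chain, and antiferromagnetic couplings on bipartite lattices.

\subsection{One-dimensional systems}

\begin{thm}\label{Chain}
Let (\ref{H}) have nearest-neighbor couplings on an open chain or a ring, with $J_{i,i+1}>0$ for $i<n$ and arbitrary fields. For every $1\leq k\leq n-1$, its ground state in $\Hk$ is rigid, with
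\[
\kappa=\frac{\gamma g^2}{16n},\qquad g=\min_{i<n}\bra{\psi}h_{i,i+1}\ket{\psi}.
\]
\end{thm}

\begin{proof}
The Jordan--Wigner transformation \cite{LSM} writes $H$ on $\Hk$ as $\sum_{ij}T_{ij}c_i^\dagger c_j$, with fermionic operators $c_i$ and a real symmetric matrix $T$. On a ring, the closing bond acquires the sign $(-1)^{k-1}$. The $k$th and $(k+1)$th eigenvalues of $T$ differ by $\gamma$. Adding a constant to all fields, we place them at $-\gamma/2$ and $\gamma/2$.

Write $T=T_+-T_-$ in terms of its positive and negative parts, and let $P$ project onto the negative modes. Then
\[
T_+\geq\tfrac{\gamma}{2}P^\perp,\qquad T_-\geq\tfrac{\gamma}{2}P,\qquad P_{ij}=\bra{\psi}c_j^\dagger c_i\ket{\psi}.
\]
In particular $0<P_{ii}<1$ and $P_{i,i+1}\geq g/2$. Choose $a_i=(T_+)_{ii}>0$ and $b_i=(T_-)_{ii}>0$. The anticommutation relations give
\[
K(\lambda)=\sum_{i,j}\lambda_i\lambda_j\big[(T_+)_{ij}\,c_i^\dagger c_j+(T_-)_{ij}\,c_jc_i^\dagger\big].
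\]
Thus $K(1,\dots,1)=H+\Tr T_-$, and its kernel is spanned by $\psi$.

Take a unit vector $\phi\in\Hk$ and put $\Gamma_{ij}=\bra{\phi}c_j^\dagger c_i\ket{\phi}$, so that $0\leq\Gamma\leq\one$. Let $\Lambda={\rm diag}(\lambda)$, and let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. Then
\begin{align*}
\bra{\phi}K(\lambda)\ket{\phi}&=\Tr[\Lambda T_+\Lambda\Gamma]+\Tr[\Lambda T_-\Lambda(\one-\Gamma)]\\
&\geq\tfrac{\gamma}{2}\big(\|P^\perp\Lambda\Gamma^{1/2}\|_2^2+\|(\one-\Gamma)^{1/2}\Lambda P\|_2^2\big).
\end{align*}
Since $P^\perp\Lambda^2P=P^\perp\Lambda\Gamma\Lambda P+P^\perp\Lambda(\one-\Gamma)\Lambda P$, this implies
\[
\|P^\perp\Lambda^2P\|_2^2\leq\frac{4\lambda_{\max}^2}{\gamma}\bra{\phi}K(\lambda)\ket{\phi}.
\]
On the other hand, keeping only neighboring pairs and applying the Cauchy--Schwarz inequality along the chain,
\[
\|P^\perp\Lambda^2P\|_2^2=\tfrac12\|[\Lambda^2,P]\|_2^2=\sum_{i<j}P_{ij}^2(\lambda_i^2-\lambda_j^2)^2
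\geq\frac{g^2}{4n}(\lambda_{\max}^2-\lambda_{\min}^2)^2 .
\]
As $\lambda_{\max}^2-\lambda_{\min}^2\geq\lambda_{\max}\osc\lambda$, the last two displays give (\ref{rigid}).
\end{proof}

Critical and disordered chains are both included. For a uniform ring of even length at fixed filling, $\gamma$ is of order $1/n$ and $g$ is of order one, so a tilt of order $n^{-3}$ on every second site is admissible.

\subsection{Higher-dimensional systems}

In dimension $d\geq2$ the model (\ref{H}) is no longer solvable by free fermions. We use reflection positivity instead. The trace inequality (\ref{KLS}) below is due to Kennedy, Lieb and Shastry \cite{KLS1}, and the iteration of reflections follows the chessboard method \cite{FILS}. To obtain (\ref{rigid}) we must also keep track of the remainder in the reflection inequality.

Let $L$ be a $d$-dimensional periodic cubic lattice of $n$ sites, whose sides are even and at least $4$. A \emph{reflection} $r$ is one in a plane that bisects bonds and is perpendicular to an axis. It exchanges two halves $L_+$ and $L_-$. We call symmetric couplings $J_{xy}\geq0$ \emph{strictly reflection positive} if they are invariant under all reflections and there is $J_0>0$ such that
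\begin{equation}\label{RP}
\big(J_{x,r(y)}\big)_{x,y\in L_+}\geq J_0\proj{i}
\end{equation}
as matrices, for every reflection and every site $i\in L_+$ adjacent to $r(i)$.

Uniform nearest-neighbor couplings have this property, since the matrix is then proportional to the projector onto the boundary sites. So do the periodic power laws $J_{xy}=\sum_{l\in\mathbb{Z}}|x-y+ln|^{-a}$ on a ring, with $a>1$. To see this, write $z^{-a}$ as a positive mixture of exponentials $e^{-sz}$. Each $l$ then contributes a Gram matrix, and the term $(x+y-1)^{-a}$ is positive definite.

\begin{thm}\label{Torus}
For strictly reflection positive couplings and zero fields, the ground state of (\ref{H}) in $\mathcal{H}_{n/2}$ is rigid.
\end{thm}

For nearest-neighbor couplings this is the absolute ground state of the spin-1/2 XY model \cite{ALSSY}, which has long-range order for $d\geq2$ \cite{KLS2}.

\begin{proof}
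Let $E_0<0$ be the ground-state energy in $\mathcal{H}_{n/2}$, and take $W_i=-E_0/n$. Then $K(1,\dots,1)=H-E_0$. For a unit vector $\phi\in\mathcal{H}_{n/2}$ write $\mathcal{E}(\lambda,\phi)=\bra{\phi}K(\lambda)\ket{\phi}$.

\emph{Step 1: one reflection.} Represent $\phi$ by a square matrix $\Phi$, indexed by configurations of $L_+$. The entry $\Phi_{st}$ is the amplitude for $s$ on $L_+$ and for the mirror image of $t$, with all spins flipped, on $L_-$. For $\sigma\in\{X,Y\}$ and $x\in L_+$, the operator $\sigma_x$ acts as $\Phi\mapsto\sigma_x\Phi$, and $\sigma_{r(x)}$ acts as $\Phi\mapsto\Phi\sigma_x$. Half filling means that $\Phi$ commutes with $\sum_{x\in L_+}Z_x$.

The matrices $\Phi_+=(\Phi\Phi^\dagger)^{1/2}$ and $\Phi_-=(\Phi^\dagger\Phi)^{1/2}$ commute with this sum too, so they define unit vectors $\phi_\pm\in\mathcal{H}_{n/2}$. The vector $\phi_\pm$ has the same marginal on $L_\pm$ as $\phi$. Let $\lambda^\pm$ be the reflection-symmetric configuration that agrees with $\lambda$ on $L_\pm$. We call $(\lambda^\pm,\phi_\pm)$ the \emph{fold} of $(\lambda,\phi)$ that keeps $L_\pm$. The terms of $\mathcal{E}(\lambda,\phi)$ that do not cross the cut sum to the mean of the corresponding sums for the two folds.

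Fix neighboring sites $i\in L_+$ and $j=r(i)$. By (\ref{RP}), we can write $J_{x,r(y)}=\sum_\nu f_\nu(x)f_\nu(y)$ with real functions $f_\nu$ and $f_0(x)=\sqrt{J_0}\,\delta_{xi}$. Define
\[
F_{\nu\sigma}=\frac1{\sqrt2}\sum_{x\in L_+}f_\nu(x)\lambda_x\sigma_x,\qquad
F'_{\nu\sigma}=\frac1{\sqrt2}\sum_{x\in L_+}f_\nu(x)\lambda_{r(x)}\sigma_x,
\]
and put $\|F\|_\pm^2=\Tr(\Phi_\pm F\Phi_\pm F)$ for Hermitian $F$. The crossing terms of $\mathcal{E}(\lambda,\phi)$ sum to $-\sum_{\nu\sigma}\Tr(\Phi^\dagger F_{\nu\sigma}\Phi F'_{\nu\sigma})$. For the two folds they sum to $-\sum_{\nu\sigma}\|F_{\nu\sigma}\|_+^2$ and $-\sum_{\nu\sigma}\|F'_{\nu\sigma}\|_-^2$. Writing $\Phi=\Phi_+^{1/2}U\Phi_-^{1/2}$ with $U$ unitary, we obtain from the Cauchy--Schwarz inequality
\begin{equation}\label{KLS}
\Tr(\Phi^\dagger F\Phi F')\leq\|F\|_+\|F'\|_-=\tfrac12\|F\|_+^2+\tfrac12\|F'\|_-^2-\tfrac12\big(\|F\|_+-\|F'\|_-\big)^2 .
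\end{equation}
We keep the last square only for $\nu=0$. With $g_\pm=\bra{\phi_\pm}h_{ij}\ket{\phi_\pm}\geq0$, we have $\sum_\sigma\|F_{0\sigma}\|_+^2=J_0\lambda_i^2g_+$ and $\sum_\sigma\|F'_{0\sigma}\|_-^2=J_0\lambda_j^2g_-$. The triangle inequality in $\mathbb{R}^2$ now gives
\begin{equation}\label{fold}
\mathcal{E}(\lambda,\phi)\geq\tfrac12\mathcal{E}(\lambda^+,\phi_+)+\tfrac12\mathcal{E}(\lambda^-,\phi_-)+\tfrac12J_0\big(\lambda_i\sqrt{g_+}-\lambda_j\sqrt{g_-}\big)^2 .
\end{equation}

\emph{Step 2: repeated folding.} Suppose that $\lambda$ is constant on a set $S$ consisting of one site or of two neighboring sites. We claim that this value can be spread over all of $L$ by at most $t_0$ folds, each keeping a half that contains $S$, where $t_0$ depends only on $L$.

To see this, maintain a box that contains $S$ and on which $\lambda$ is constant, and treat the directions one at a time. While the side of the box is shorter than half of the period, fold at one of its ends and keep the half containing the box. This doubles the side. Once the side is at least half of the period, choose within it an interval of exactly half of the period that contains the projection of $S$, and keep the corresponding half. The box then wraps around in that direction.

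\emph{Step 3: positivity.} Given $\lambda$, minimize $\mathcal{E}$ over all unit vectors in $\mathcal{H}_{n/2}$ and all configurations with values in the finite set $\{\lambda_x\}$. By (\ref{fold}), both folds of a minimizer are minimizers. By Step 2, some minimizer has a constant configuration, for which $K$ is a nonnegative multiple of $H-E_0$. Hence $\mathcal{E}\geq0$ everywhere.

\emph{Step 4: strictness.} Let $\delta=\mathcal{E}(\lambda,\phi)$. Fix neighbors $i,j$ and the reflection that exchanges them, and put $g=\bra{\psi}h_{ij}\ket{\psi}>0$. By Step 3 and (\ref{fold}), a fold at most doubles $\mathcal{E}$, and
\begin{equation}\label{rem}
\big|\lambda_i\sqrt{g_+}-\lambda_j\sqrt{g_-}\big|\leq\sqrt{2\delta/J_0}.
\end{equation}
The configuration $\lambda^+$ equals $\lambda_i$ on $S=\{i,j\}$, so we may apply Step 2 to $(\lambda^+,\phi_+)$. These folds preserve the marginal on $S$. They end in a unit vector $\chi$ with
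\[
\bra{\chi}h_{ij}\ket{\chi}=g_+,\qquad \lambda_i^2\bra{\chi}(H-E_0)\ket{\chi}\leq2^{t_0+1}\delta .
\]
Since $\|h_{ij}\|=1$, we have
\[
|g_+-g|^2\leq4\big(1-|\av{\chi|\psi}|^2\big)\leq\frac4\gamma\bra{\chi}(H-E_0)\ket{\chi}.
\]
Therefore
\[
\lambda_i\big|\sqrt{g_+}-\sqrt g\big|\leq\frac{\lambda_i|g_+-g|}{\sqrt g}\leq2\sqrt{\frac{2^{t_0+1}\delta}{\gamma g}},
\]
and the same bound holds for $\lambda_j|\sqrt{g_-}-\sqrt g|$. Combining these two bounds with (\ref{rem}), we get $|\lambda_i-\lambda_j|\leq C\sqrt\delta$, where $C$ does not depend on $\lambda$ or $\phi$. Summing along a lattice path from a minimum of $\lambda$ to a maximum proves (\ref{rigid}).
\end{proof}

\subsection{Symmetric states}

The Dicke states are rigid as well. Take $J_{ij}=1$ for all pairs, which is the LMG model, and put $a_i=(n-k)/2$ and $b_i=k/2$. The projectors $D_{ij}=(\one-Z_iZ_j)/2$ satisfy $D_{ij}\geq h_{ij}$, and $W_i=\frac12\sum_{j\neq i}D_{ij}$ on $\Hk$. Hence
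\[
K(\lambda)=\sum_{i<j}\Big[\lambda_i\lambda_j(D_{ij}-h_{ij})+\tfrac12(\lambda_i-\lambda_j)^2D_{ij}\Big].
\]
At $\lambda=(1,\dots,1)$ the kernel is spanned by the symmetric state in $\Hk$. In any configuration, two given spins are either opposite to each other or both opposite to a third one. Applying this to the sites where $\lambda$ is largest and smallest gives (\ref{rigid}) with $\kappa=1/4$.

Theorem~\ref{RigidThm} thus recovers the self-testing of Dicke states proved in Ref.~\cite{Han}, although that work obtains much better angles for them. Theorem~\ref{Open} extends it to the ground states of weakly disordered LMG models, which are no longer symmetric.

\section{Conclusions}
\label{Conclusions}

For spins with sharp magnetization, two-body correlators detect nonlocality whenever they can detect entanglement. With two binary settings per party they also identify the ground states of Heisenberg magnets, XX chains and XY models in any dimension. We close with the limits of these results.

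\begin{itemize}
\item {\bf Charge fluctuations.} All our tests rely on a small value of $\av{Q^2}$. They require control of the total magnetization at the level of single particles, and they do not apply to grand-canonical states.

\item {\bf Local addressing.} The measurements depend on the site. Unlike the permutationally invariant inequalities of Refs.~\cite{Science,Primer}, the tests cannot be evaluated from the collective spin alone.

\item {\bf System size.} The theorems hold at every finite size. However, the tilt in (\ref{adm}), the constants in (\ref{robust}) and the neighborhood in Theorem~\ref{Open} depend on $n$, and we have not quantified the robustness of Theorem~\ref{SingletThm}.

\item {\bf Other models.} We do not know whether every state of sharp magnetization that is determined by its two-body marginals can be self-tested from them. The XXZ model with arbitrary anisotropy and the two-dimensional XY model away from half filling are the first cases left open.
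\end{itemize}

\end{document}
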